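\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of large scale regularity]{A short proof of large scale regularity for almost length-minimizing random curves in the plane}
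\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ried and Wagner proved that, in a continuum version of the planar Random Field Ising Model with noise amplitude $\varepsilon$, the phase boundaries of ground states are flat on scales $L$ with $\log L\ll\varepsilon^{-4/13}$. We give a short and elementary proof of their theorem. The chaining estimate is replaced by a union bound for a vector field whose divergence is the noise. The compactness argument and the improvement of flatness are replaced by a direct comparison with a constant and with a half-plane, which works because $\pi<4$. The resulting estimate is slightly stronger and gives flatness for $\log L\ll\varepsilon^{-1/3}$.
\end{abstract}

\maketitle

\section{Introduction}

In two dimensions an arbitrarily weak random field destroys the long-range order of the Ising model. This was predicted by Imry and Ma \cite{IM} and proved by Aizenman and Wehr \cite{AW}. For a field of amplitude $\varepsilon$, Ding and Wirth \cite{DW} showed that the effect sets in at a length $L_*$ with\footnote{We write $X\lesssim Y$ if $X\le CY$ with a universal constant $C$, and $X\sim Y$ if also $Y\lesssim X$. Balls $B_r(x)$ are open, $B_r\coloneqq B_r(0)$, and $|x|_+\coloneqq\max\{|x|,2\}$.} $\log L_*\sim\varepsilon^{-4/3}$.

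Ried and Wagner \cite{RW} asked what the phase boundaries look like below this length. They studied local minimizers $m\colon\R^2\to\{-1,+1\}$ of the isotropic energy
\begin{equation}\label{eq:energy}
E(m,U)=\int_{\overline U}|\nabla m|-\varepsilon\int_U\xi m,
\end{equation}
where $\xi$ is white noise with a cut-off at scale one, and proved that the boundaries are flat over a large range of scales. The purpose of this article is to give a simpler proof of their theorem. It is self-contained apart from textbook facts on Gaussian variables and functions of bounded variation.

Flatness is expressed through averages of the normal. Let $\mu\coloneqq\frac12|\nabla m|$ be the length measure on the jump set $J_m$, and let $\nu$ be the unit normal, so that $\nabla m=2\nu\mu$. The \emph{excess} of $m$ in a ball $B$ is
\begin{equation}\label{eq:excess}
\Exc(B)\coloneqq\min_{e\in\mathbb S^1}\int_B|\nu-e|^2\,d\mu
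=2\mu(B)-\Big|\int_B\nabla m\,\Big|.
\end{equation}
We do not divide by the radius, so the excess is monotone in $B$. An \emph{average normal} $\bar\nu_r(x)$ is a minimizer $e$ in \eqref{eq:excess} for $B=B_r(x)$. We call it \emph{well-defined} if $\int_{B_r(x)}\nabla m\ne0$. In that case it is unique and equals the direction of this vector. Otherwise $\bar\nu_r(x)$ denotes an arbitrary minimizer.

\begin{theorem}\label{thm:main}
For every $0<p_0<1$ there are constants $c_0>0$ and $C_0<\infty$, depending only on $p_0$, and an event of probability at least $p_0$ on which the following holds. Let $\varepsilon>0$ and let $m$ be a local minimizer of \eqref{eq:energy}. Then for all $x,y\in J_m$
\begin{equation}\label{eq:main}
|\bar\nu_1(x)-\bar\nu_1(y)|
\le C_0\Big(\varepsilon\,\big(\log(|x|_++|y|_+)\big)^{\frac12}\big(\log|x-y|_+\big)^{\frac52}\Big)^{\frac12}.
\end{equation}
Moreover, $\bar\nu_1(x)$ is well-defined at every $x\in J_m$ with $\log|x|_+\le c_0\varepsilon^{-2}$.
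\end{theorem}

In particular, the average normal is almost constant on $J_m\cap B_R$ when $\log R\ll\varepsilon^{-1/3}$. The theorem of Ried and Wagner follows, with any value of their constant $\delta$.

\begin{corollary}[Theorem 1.1 in \cite{RW}]\label{cor:RW}
Let $0<\delta<1$. For every $0<p_0<1$ there are $0<c_{\rm exp}<1$ and $C_{\rm cont}<\infty$ such that, with probability at least $p_0$, every local minimizer $m$ of \eqref{eq:energy} satisfies
\begin{equation}\label{eq:RW}
|\bar\nu_1(x)-\bar\nu_1(y)|
\le C_{\rm cont}\Big(\varepsilon\,\big(\log(|x|_++|y|_+)\big)^{\frac12}\big(\log|x-y|_+\big)^{\frac{11}4}\Big)^{\frac12}
\end{equation}
for all $R\le R_\varepsilon\coloneqq\exp(c_{\rm exp}\varepsilon^{-4/13})$ and $x,y\in J_m\cap B_{\delta R}$. In the regime of weak disorder, $R_\varepsilon\ge2$, these average normals are well-defined.
\end{corollary}

The condition $R_\varepsilon\ge2$ only says that $\varepsilon$ is small in terms of $p_0$. Such a condition is left implicit in the statement in \cite{RW} and enters its proof, see \cite[Lemma 5.1 and Remark 5.2]{RW}. Remark~\ref{rem:small} shows that it cannot be omitted.

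\subsection{Assumptions on the noise}\label{sec:noise}
We assume only that $\xi$ is a jointly measurable centered Gaussian field with
\begin{equation}\label{eq:noise}
\E\,\xi(x)^2\le1
\qquad\text{and}\qquad
\E\Big(\int\xi f\Big)^2\le\int f^2
\end{equation}
for all $x\in\R^2$ and all bounded measurable $f$ with compact support. Then $\E\,\xi(x)^4\le3$, so $\xi\in L^4_{\rm loc}$ almost surely, and $\int\xi f$ is a centered Gaussian variable for every $f\in L^1$. Both noises treated in \cite{RW} satisfy \eqref{eq:noise}.

\medskip
\noindent\textit{Regularized white noise.} Here $\xi$ is stationary, and its covariance $c$ has the unitary Fourier transform $\widehat c=\frac1{2\pi}\one_{\{|k|\le\sqrt{4\pi}\}}$. Thus $c(0)=1$, and $\E(\int\xi f)^2=2\pi\int\widehat c\,|\widehat f|^2\le\int f^2$ by Plancherel's theorem.

\medskip
\noindent\textit{Discretized white noise.} Here $\xi$ takes independent standard Gaussian values on the unit squares $Q$ centered at the points of $\Z^2$. Thus $\E(\int\xi f)^2=\sum_Q(\int_Qf)^2\le\int f^2$ by the Cauchy--Schwarz inequality.

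\subsection{Definition of local minimizers}
A \emph{configuration} is a function $m\colon\R^2\to\{-1,+1\}$ of locally bounded variation. A \emph{competitor} for $m$ in a ball $B$ is a configuration that agrees with $m$ outside $B$.

\begin{definition}[Local minimizer]
A configuration $m$ is a \emph{local minimizer} of \eqref{eq:energy} if $E(m,B)\le E(m',B)$ for every ball $B$ and every competitor $m'$ in $B$.
\end{definition}

No small-scale regularity of $J_m$ is needed. All that we use about a point $x\in J_m$ is that $m$ is not a.e.\ constant near $x$, that is, $\mu(B_s(x))>0$ for all $s>0$.

\subsection{Related literature}
We describe the closest earlier work and the ideas taken from it.

\medskip
\noindent\textit{The proof of Ried and Wagner.} The stochastic part of \cite{RW} bounds the ratio of $\int_M\xi$ to the perimeter of $M\subseteq B_R$ by $(\log R)^{3/4}$. This sharp bound goes back to Leighton and Shor \cite{LS}. Following \cite{DW}, it is proved by Talagrand's generic chaining \cite{Tal}, and it is then made uniform in scale and position by concentration. The deterministic part obtains initial flatness from compactness and the classification of perimeter minimizers, and propagates it by a one-step improvement based on a height bound. None of these steps is needed below.

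We do take three ideas from \cite{RW}, and we prove them again in the form we need. They are the reduction to almost minimizers \cite[Lemma 5.1]{RW}, the search for a circle with two jumps by slicing \cite[Lemma 3.5]{RW}, and the excess bound inside such a circle \cite[Remark 3.9]{RW}. In \cite{RW} the circle is found under the assumption that $m$ is already close to a half-plane. Our observation is that this assumption can be dropped.

\medskip
\noindent\textit{Regularity theory.} Cheng, Otto and Palmieri \cite{COP} adapt the strategy of \cite{RW} to a problem for polygonal curves, and point out that working with curves instead of sets simplifies it. Their argument, outlined in \cite[Section 2.3]{OP}, bounds the excess by comparison with a segment and sums over dyadic scales in the manner of Campanato. Our proof ends in the same way. Their stochastic input is still the sharp $(\log R)^{3/4}$ bound, and their object is a single parametrized curve, whereas here $J_m$ could a priori have many strands. The link between length close to the chord and small mean oscillation of the tangent is classical for chord-arc curves \cite{David,Semmes}. Using a length bound to select circles with few intersection points is familiar from the planar Mumford--Shah problem, see for instance \cite{DF}. For almost minimizers in any dimension, under an initial flatness assumption, see \cite{AP,GNR}.

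\medskip
\noindent\textit{Related models.} Writing the noise as a divergence by means of the Poisson equation is the starting point of the PDE approach to random matching \cite{CLPS,AST}. The resulting vector field is logarithmically correlated, and we estimate it by the usual union bound for the maximum of the planar Gaussian free field, see for instance \cite{BDG}. Our aim is simplicity and not the best exponent. The additive form of the sharp bound given in \cite[Section 2.3]{OP} is stronger than our Proposition~\ref{prop:noise}, and much finer results are known for the geometrically linearized problem \cite{OPW,OP}.

\section{Strategy of proof}\label{sec:strategy}

The proof has one deterministic and one stochastic ingredient. As in \cite{RW}, they are linked by the following notion.

\begin{definition}[$\eta$-minimizer]
Let $\eta>0$. A configuration $m$ is an \emph{$\eta$-minimizer} on a ball $D$ if
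\[
\int_{\overline B}|\nabla m|\le(1+\eta)\int_{\overline B}|\nabla m'|
\]
for every ball $B\subseteq D$ and every competitor $m'$ in $B$.
\end{definition}

\subsection{Deterministic ingredient}
An $\eta$-minimizer has small excess on every scale. Each scale is treated separately, and no flatness is assumed.

\begin{proposition}[Excess bound]\label{prop:excess}
Let $m$ be an $\eta$-minimizer on $B_{8r}(x)$ with $\eta\le\frac1{10}$ and $x\in J_m$. Then
\[
\mu(B_r(x))\ge2r
\qquad\text{and}\qquad
\Exc(B_r(x))\le32\,\eta\,r.
\]
\end{proposition}

The reason is the inequality $\pi<4$. Filling a disk of radius $t$ with the sign that has the majority on its boundary costs at most half the circumference. So the jump set has length at most $(1+\eta)\pi t$ in the disk. To cross every concentric circle four times it would need length $4t$. Hence some circle is crossed only twice, and inside this circle we can compare with a chord.

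\subsection{Stochastic ingredient}
The field term is controlled by the perimeter term, up to logarithms.

\begin{proposition}[Bound on the noise]\label{prop:noise}
For every $0<p_0<1$ there is $A=A(p_0)<\infty$ such that, with probability at least $p_0$,
\begin{equation}\label{eq:noisebound}
\Big|\int\xi u\,\Big|\le A\,(\log R)^{\frac12}\big(\log(|x|+R)\big)^{\frac12}\int_{\R^2}|\nabla u|
\end{equation}
for all $x\in\R^2$, all $R\ge2$, and all bounded $u\in BV(\R^2)$ that vanish outside $B_R(x)$.
\end{proposition}

To see this, we write $\xi=\dv\sigma$ in the ball and integrate by parts. The supremum over functions $u$ then becomes a supremum of $|\sigma|$ over points. The first logarithmic factor in \eqref{eq:noisebound} is the standard deviation of $\sigma$, and the second is the cost of a union bound.

For $x=0$ this gives $\log R$ in place of the sharp $(\log R)^{3/4}$, but the loss is harmless. Estimate \eqref{eq:RW} already allows a factor $(\log(|x|_++|y|_+))^{1/2}$ for the position of the ball, and the same factor pays for the union bound over the points of the ball.

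\section{Proof of the deterministic ingredient}\label{sec:det}

We recall two standard facts about the restriction of a configuration $m$ to the circles $\partial B_s$. Integrals over circles are taken with respect to arc length.

\medskip
\noindent\textit{Traces.} For a.e.\ $s>0$, almost every point of $\partial B_s$ is a Lebesgue point of $m$, so the inner and outer traces of $m$ both equal $m|_{\partial B_s}$. For such $s$, let $m'$ be equal to a configuration $g$ in $B_s$ and to $m$ outside. The gluing and Gauss--Green formulas \cite[Theorem 3.87 and Corollary 3.89]{AFP} state that $m'$ is a configuration and
\begin{equation}\label{eq:traces}
\int_{\overline{B_s}}|\nabla m'|=\int_{B_s}|\nabla g|+\int_{\partial B_s}|m-g|,
\qquad
\int_{B_s}\nabla(m-g)=\int_{\partial B_s}(m-g)\,\mathbf n.
\end{equation}
Here $\mathbf n$ is the outer normal, and on $\partial B_s$ the symbol $g$ denotes the inner trace.

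\medskip
\noindent\textit{Slicing.} Let $2N(s)$ be the essential variation of $m|_{\partial B_s}$ along the circle. When it is finite, $m|_{\partial B_s}$ agrees a.e.\ with a piecewise constant function that has $N(s)$ jumps, and $N(s)$ is even. For every $t>0$,
\begin{equation}\label{eq:slicing}
\int_0^tN(s)\,ds\le\mu(B_t).
\end{equation}
Indeed, by \cite[Theorem 3.9]{AFP} there are smooth $m_j\to m$ in $L^1(B_t)$ with $\int_{B_t}|\nabla m_j|\to2\mu(B_t)$. Along a subsequence, $m_j\to m$ in $L^1(\partial B_s)$ for a.e.\ $s<t$. Lower semicontinuity of the variation gives $2N(s)\le\liminf_j\int_{\partial B_s}|\nabla m_j|$, and Fatou's lemma gives \eqref{eq:slicing}.

\begin{proof}[Proof of Proposition~\ref{prop:excess}]
We may assume that $x=0$. By $\eta$-minimality and the first identity in \eqref{eq:traces}, for a.e.\ $s<8r$ and every configuration $g$,
\begin{equation}\label{eq:compare}
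2\mu(B_s)\le(1+\eta)\Big(\int_{B_s}|\nabla g|+\int_{\partial B_s}|m-g|\Big).
\end{equation}

\medskip
\textit{Step 1 (Comparison with constants).} If $N(s)=0$, then \eqref{eq:compare} with $g\equiv1$ or $g\equiv-1$ gives $\mu(B_s)=0$, which contradicts $0\in J_m$. Hence $N(s)\ge2$ for a.e.\ $s<8r$, and \eqref{eq:slicing} yields $\mu(B_r)\ge2r$.

Next, add the inequalities \eqref{eq:compare} for $g\equiv1$ and $g\equiv-1$. Since $|m-1|+|m+1|=2$, we obtain $\mu(B_s)\le(1+\eta)\pi s$. Letting $s\uparrow8r$ and using \eqref{eq:slicing}, we find
\[
\frac1{7r}\int_r^{8r}N(s)\,ds\le\frac87\cdot\frac{11}{10}\,\pi<4.
\]
As $N$ is even and nonzero, it equals $2$ on a subset of $(r,8r)$ of positive measure. Fix a radius $s$ in this subset for which \eqref{eq:traces} and \eqref{eq:compare} hold.

\medskip
\textit{Step 2 (Comparison with a half-plane).} The two jump points on $\partial B_s$ span a chord of length $\ell\le2s\le16r$. Let $g$ be $+1$ on one side of the line through these points and $-1$ on the other, with the sides chosen so that $g=m$ a.e.\ on $\partial B_s$. Then \eqref{eq:compare} and the second identity in \eqref{eq:traces} give
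\[
2\mu(B_s)\le(1+\eta)\,2\ell
\qquad\text{and}\qquad
\Big|\int_{B_s}\nabla m\,\Big|=\Big|\int_{B_s}\nabla g\,\Big|=2\ell.
\]
By \eqref{eq:excess}, we conclude that $\Exc(B_r)\le\Exc(B_s)\le2\eta\ell\le32\eta r$.
\end{proof}

\section{Proof of the stochastic ingredient}\label{sec:stoch}

\begin{proof}[Proof of Proposition~\ref{prop:noise}]
Let $K(w)\coloneqq w/(2\pi|w|^2)$, so that $\dv K$ is the Dirac mass at the origin. For a ball $B$ of radius $r\ge2$, define
\[
\sigma_B(w)\coloneqq\int_BK(w-y)\,\xi(y)\,dy.
\]
Almost surely the integral converges for every $w$, because $K\in L^{4/3}_{\rm loc}$ and $\xi\in L^4_{\rm loc}$. In the sense of distributions, $\dv\sigma_B=\xi\one_B$.

\medskip
\textit{Step 1 (Bound at one point).} Split the integral at $|w-y|=1$. By Minkowski's inequality and the first condition in \eqref{eq:noise}, the inner part has $L^2(\P)$-norm at most $\int_{B_1}|K|=1$. By the second condition, the outer part has second moment at most
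\[
\int_{B\setminus B_1(w)}|K(w-y)|^2\,dy
\le\int_{B_r\setminus B_1}|K|^2+\frac{|B|}{(2\pi r)^2}
=\frac{\log r}{2\pi}+\frac1{4\pi}.
\]
Therefore $\E|\sigma_B(w)|^2\le2+\frac1\pi\log r+\frac1{2\pi}\le4\log r$. Both components of $\sigma_B(w)$ are centered Gaussian variables, so for $t>0$
\begin{equation}\label{eq:tail}
\P\{|\sigma_B(w)|>t\}\le4\exp\Big(-\frac{t^2}{16\log r}\Big).
\end{equation}

\medskip
\textit{Step 2 (Continuity).} For $|h|=1$, the function $y\mapsto K(y+h)-K(y)$ lies in $L^{4/3}(\R^2)$, since it lies in $L^{4/3}_{\rm loc}$ and is $O(|y|^{-2})$ at infinity. By rotation and scaling, its $L^{4/3}$-norm for general $h$ is a universal multiple of $|h|^{1/2}$. H\"older's inequality thus gives
\begin{equation}\label{eq:holder}
|\sigma_B(w)-\sigma_B(w')|\lesssim|w-w'|^{\frac12}\,\|\xi\|_{L^4(B)}.
\end{equation}

\medskip
\textit{Step 3 (Union bound).} For an integer $n\ge2$, let $\mathcal B_n$ be the set of balls $B_r(z)\subseteq B_n$ with $z\in\Z^2$ and integer radius $r\ge2$. Let $G_n\coloneqq n^{-2}\Z^2\cap[-n,n]^2$. Then $\#\mathcal B_n\lesssim n^3$ and $\#G_n\lesssim n^6$. Given $a>0$, consider the event that
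\[
|\sigma_B(w)|\le a(\log r)^{\frac12}(\log n)^{\frac12}
\qquad\text{and}\qquad
\|\xi\|_{L^4(B_n)}\le an
\]
for all $n\ge2$, all $B=B_r(z)\in\mathcal B_n$ and all $w\in G_n$. By \eqref{eq:tail}, Markov's inequality and $\E\int_{B_n}\xi^4\le3\pi n^2$, the probability of its complement is at most a universal constant times
\[
\sum_{n\ge2}\big(n^{9-a^2/16}+a^{-4}n^{-2}\big).
\]
This sum tends to zero as $a\to\infty$. We fix $a=a(p_0)$ such that the event has probability at least $p_0$. Every point of $B_n$ lies within distance $n^{-2}$ of $G_n$, so on this event \eqref{eq:holder} gives
\begin{equation}\label{eq:sup}
\sup_B|\sigma_B|\lesssim a(\log r)^{\frac12}(\log n)^{\frac12}+n^{-1}\cdot an\lesssim a(\log r)^{\frac12}(\log n)^{\frac12}
\end{equation}
for all $n\ge2$ and all $B=B_r(z)\in\mathcal B_n$.

\medskip
\textit{Step 4 (Integration by parts).} Given $x$ and $R\ge2$, choose $z\in\Z^2$ with $|z-x|<1$, and put $r\coloneqq\lceil R\rceil+1$ and $n\coloneqq\lceil|x|\rceil+r+1$. Then $B\coloneqq B_r(z)$ belongs to $\mathcal B_n$ and contains $\overline{B_R(x)}$. Moreover $\log r\lesssim\log R$ and $\log n\lesssim\log(|x|+R)$. For $u\in C^\infty_c(B)$,
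\[
\Big|\int\xi u\,\Big|=\Big|\int\sigma_B\cdot\nabla u\,\Big|\le\sup_B|\sigma_B|\int|\nabla u|.
\]
The inequality between the outer terms extends to bounded $u\in BV(\R^2)$ that vanish outside $B_R(x)$, because mollification does not increase the total variation. Together with \eqref{eq:sup}, this proves \eqref{eq:noisebound} with $A\lesssim a$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

We work on the event of Proposition~\ref{prop:noise}, which does not depend on $\varepsilon$ or $m$. For $x\in\R^2$ and $R\ge2$, set
\[
\eta_R(x)\coloneqq3A\,\varepsilon\,(\log R)^{\frac12}\big(\log(|x|+R)\big)^{\frac12}.
\]

\begin{lemma}[Almost minimality]\label{lem:eta}
If $\eta_R(x)\le1$, then every local minimizer $m$ of \eqref{eq:energy} is an $\eta_R(x)$-minimizer on $B_R(x)$.
\end{lemma}

\begin{proof}
Let $m'$ be a competitor in a ball $B\subseteq B_R(x)$, and put $t\coloneqq\eta_R(x)/3$. The gradient of $u=m-m'$ is concentrated on $\overline B$. Minimality and \eqref{eq:noisebound} therefore give
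\[
\int_{\overline B}|\nabla m|-\int_{\overline B}|\nabla m'|
\le\varepsilon\int\xi u
\le t\Big(\int_{\overline B}|\nabla m|+\int_{\overline B}|\nabla m'|\Big).
\]
The claim follows since $\frac{1+t}{1-t}\le1+3t$ for $0\le t\le\frac13$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{Step 1 (The average normal is well-defined).} Let $x\in J_m$ with $\log|x|_+\le c_0\varepsilon^{-2}$. Then $\eta_8(x)\lesssim A\sqrt{c_0}$, so $\eta_8(x)\le\frac1{10}$ if $c_0=c_0(p_0)$ is small enough. By \eqref{eq:excess}, Lemma~\ref{lem:eta} and Proposition~\ref{prop:excess} with $r=1$,
\[
\Big|\int_{B_1(x)}\nabla m\,\Big|=2\mu(B_1(x))-\Exc(B_1(x))\ge4-\frac{32}{10}>0.
\]

\medskip
\textit{Step 2 (Sum over dyadic scales).} Let $x,y\in J_m$ be arbitrary. Let $k\ge1$ be the smallest integer with $L\coloneqq2^k\ge|x-y|_+$, and put $\eta\coloneqq\eta_{16L}(y)$. Since $L\le2|x-y|_+\le2(|x|_++|y|_+)$, we have
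\[
k+1\lesssim\log|x-y|_+
\qquad\text{and}\qquad
\eta\lesssim A\,\varepsilon\,\big(\log|x-y|_+\big)^{\frac12}\big(\log(|x|_++|y|_+)\big)^{\frac12}.
\]
Hence \eqref{eq:main}, with $C_0\lesssim\sqrt A$, follows from
\begin{equation}\label{eq:claim}
|\bar\nu_1(x)-\bar\nu_1(y)|\le20(k+1)\sqrt\eta.
\end{equation}

If $\eta>\frac1{10}$, then \eqref{eq:claim} holds because its left side is at most $2$. Otherwise $m$ is an $\eta$-minimizer on $B_{16L}(y)$ by Lemma~\ref{lem:eta}. Consider the balls
\[
B_1(x)\subset B_2(x)\subset B_4(x)\subset\dots\subset B_L(x)\subset B_{2L}(y)\supset B_L(y)\supset\dots\supset B_2(y)\supset B_1(y).
\]
Each is centered on $J_m$ and stays inside $B_{16L}(y)$ when its radius is multiplied by $8$. So Proposition~\ref{prop:excess} applies to all of them. Fix an average normal for each ball. For two neighbors $B_r(p)\subset B_{2r}(q)$ in the list, the bound $\mu(B_r(p))\ge2r$ and the triangle inequality in $L^2(B_r(p),\mu)$ give
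\[
\sqrt{2r}\,|\bar\nu_r(p)-\bar\nu_{2r}(q)|
\le\Exc(B_r(p))^{\frac12}+\Exc(B_{2r}(q))^{\frac12}
\le\sqrt{32\eta r}+\sqrt{64\eta r}.
\]
Thus $|\bar\nu_r(p)-\bar\nu_{2r}(q)|\le10\sqrt\eta$. Summing over the $2k+2$ pairs of neighbors proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:RW}]
Since $\log|x-y|_+\ge\log2$, estimate \eqref{eq:main} implies \eqref{eq:RW} with $C_{\rm cont}=(\log2)^{-1/8}C_0$. Put $c_{\rm exp}\coloneqq\min\{c_0,\log2\}$. If $R_\varepsilon\ge2$, then $\varepsilon\le1$, and every $x\in B_{R_\varepsilon}$ satisfies $\log|x|_+\le c_{\rm exp}\varepsilon^{-4/13}\le c_0\varepsilon^{-2}$. So the average normal is well-defined on all of $J_m\cap B_{R_\varepsilon}$.
\end{proof}

The last remark is not used in the proofs. It explains why the average normals in Corollary~\ref{cor:RW} can be claimed to be well-defined only when $\varepsilon$ is small in terms of $p_0$.

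\begin{remark}\label{rem:small}
Fix $\varepsilon>0$ and $0<\delta<1$, let $\xi$ be regularized white noise, and note that $R=1$ always satisfies $R\le R_\varepsilon$. We show that, with positive probability, every local minimizer $m$ has a point $x\in J_m\cap B_\delta$ with $\int_{B_1(x)}\nabla m=0$.

Put $\rho\coloneqq\delta/4$ and $M\coloneqq\{m=1\}$, and let $D$ be a ball of radius $\rho$. By submodularity of the perimeter and the isoperimetric inequality, replacing $M$ by $M\cup D$ increases the perimeter by at most
\[
\Per(D)-\Per(D\cap M)\le\tfrac2\rho\,|D\setminus M|.
\]
So minimality forces $m=1$ a.e.\ in $D$ if $\varepsilon\xi>2/\rho$ on $D$. In the same way, $m=-1$ a.e.\ in $D$ if $\varepsilon\xi<-2/\rho$ on $D$.

The law of $\xi$ on $C(\overline{B_3})$ is a nondegenerate Gaussian measure, because the Fourier transform of a nonzero compactly supported measure is analytic and cannot vanish on a disk. It therefore has full support \cite[Theorem 3.6.1]{Bog}. Hence, with positive probability, $\varepsilon\xi>2/\rho$ on $B_\rho$ and $\varepsilon\xi<-2/\rho$ on $B_3\setminus\overline{B_{2\rho}}$. On this event $m=1$ a.e.\ on the first set and $m=-1$ a.e.\ on the second, so there is a point $x\in J_m\cap\overline{B_{2\rho}}$. Since $\overline{B_{2\rho}}\subset B_1(x)\subset B_3$, the restriction of $m+1$ to $B_1(x)$ has compact support, and $\int_{B_1(x)}\nabla m=0$.
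\end{remark}

\begin{thebibliography}{99}

\bibitem{AW} M.~Aizenman and J.~Wehr, \emph{Rounding effects of quenched randomness on first-order phase transitions}, Comm. Math. Phys. \textbf{130} (1990), 489--528.

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{AP} L.~Ambrosio and E.~Paolini, \emph{Partial regularity for quasi minimizers of perimeter}, Ricerche Mat. \textbf{48} (1999), suppl., 167--186.

\bibitem{AST} L.~Ambrosio, F.~Stra and D.~Trevisan, \emph{A PDE approach to a 2-dimensional matching problem}, Probab. Theory Related Fields \textbf{173} (2019), 433--477.

\bibitem{Bog} V.~I.~Bogachev, \emph{Gaussian Measures}, American Mathematical Society, 1998.

\bibitem{BDG} E.~Bolthausen, J.-D.~Deuschel and G.~Giacomin, \emph{Entropic repulsion and the maximum of the two-dimensional harmonic crystal}, Ann. Probab. \textbf{29} (2001), 1670--1692.

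\bibitem{CLPS} S.~Caracciolo, C.~Lucibello, G.~Parisi and G.~Sicuro, \emph{Scaling hypothesis for the Euclidean bipartite matching problem}, Phys. Rev. E \textbf{90} (2014), 012118.

\bibitem{COP} X.~Cheng, F.~Otto and M.~Palmieri, \emph{Asymptotics of a planar isoperimetric problem with a white-noise volume term}, arXiv:2609.08726.

\bibitem{David} G.~David, \emph{Courbes corde-arc et espaces de Hardy g\'en\'eralis\'es}, Ann. Inst. Fourier \textbf{32} (1982), no.~3, 227--239.

\bibitem{DF} C.~De~Lellis and M.~Focardi, \emph{The regularity theory for the Mumford--Shah functional on the plane}, arXiv:2308.14660.

\bibitem{DW} J.~Ding and M.~Wirth, \emph{Correlation length of the two-dimensional random field Ising model via greedy lattice animal}, Duke Math. J. \textbf{172} (2023), 1781--1811.

\bibitem{GNR} M.~Goldman, M.~Novaga and B.~Ruffini, \emph{Reifenberg flatness for almost-minimizers of the perimeter under minimal assumptions}, arXiv:2104.09851.

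\bibitem{IM} Y.~Imry and S.-K.~Ma, \emph{Random-field instability of the ordered state of continuous symmetry}, Phys. Rev. Lett. \textbf{35} (1975), 1399--1401.

\bibitem{LS} T.~Leighton and P.~Shor, \emph{Tight bounds for minimax grid matching with applications to the average case analysis of algorithms}, Combinatorica \textbf{9} (1989), 161--187.

\bibitem{OP} F.~Otto and M.~Palmieri, \emph{Quantitative homogenization of the maximal action of curves in a Brownian potential}, arXiv:2604.27519.

\bibitem{OPW} F.~Otto, M.~Palmieri and C.~Wagner, \emph{On minimizing curves in a Brownian potential}, arXiv:2503.12471.

\bibitem{RW} T.~Ried and C.~Wagner, \emph{Large scale regularity and correlation length for almost length-minimizing random curves in the plane}, arXiv:2412.17625. Numbering refers to the version dated June 24, 2026.

\bibitem{Semmes} S.~Semmes, \emph{Quasiconformal mappings and chord-arc curves}, Trans. Amer. Math. Soc. \textbf{306} (1988), 233--263.

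\bibitem{Tal} M.~Talagrand, \emph{The Generic Chaining}, Springer, 2005.

\end{thebibliography}

\end{document}
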